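\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\begin{document}
\title{Fibral covers of K3 surfaces and Nikulin involutions}
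\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Clingher and Malmendier attached to an elliptic K3 surface with a two-torsion section certain K3 double covers fibered in curves of genus one. We classify the analogous covers for every group of torsion sections and all singular fibers, and we determine in each Picard rank which collections of them can have a section. We then prove a converse: every Nikulin involution in Picard rank at least $17$ arises from this construction, and in Picard rank at least $19$ it is a van Geemen--Sarti involution. Both bounds are sharp. The only other case in which all symplectic actions of a group arise in this way is that of order three in Picard rank $20$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cZ$ be a complex projective K3 surface, and let $G$ be a finite group acting {\it symplectically} on $\cZ$, that is, fixing a nonzero holomorphic two-form. The minimal resolution $\cX$ of $\cZ/G$ is again a K3 surface \cite{Ni1}, and there is a rational quotient map $\Psi\colon\cZ\dashrightarrow\cX$. If $G$ has order two, its generator is a {\it Nikulin involution}. The map $\Psi$ is then branched along an {\it even eight}, a set of eight disjoint smooth rational curves whose sum is divisible by two in $\NS(\cX)$. The most explicit examples are the {\it van Geemen--Sarti involutions} \cite{vGS,CD}, the translations by a two-torsion section of an elliptic fibration.

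\par Clingher and Malmendier \cite{CM1} enlarged this class of examples. They start from an elliptic K3 surface $\cX\colon y^2=x(x^2+bx+ac)$, where $a,b,c$ are binary forms with $\deg b=4$, $\deg ac=8$ and $\deg a\in\{2,4\}$, and consider
\begin{equation}\label{normalform}
 \cZ\colon\ V^2=aU^4+bU^2+c,\qquad \imath_{\cZ}\colon (U,V)\mapsto(-U,-V).
\end{equation}
The quotient by $\imath_\cZ$ is $\cX$. Their main theorem on these covers \cite[Thm.~3.4]{CM1} states that $\cZ$ is a K3 surface with the same singular fibers as the two-isogenous surface $\cY$. If the fibration on $\cZ$ has a section, then $\cZ\cong\cY$ and the Picard rank exceeds ten; otherwise $\cZ\not\cong\cY$. The theorem does not say how many covers of a given $\cX$ have a section, nor which Nikulin involutions are obtained. We answer both questions, in every Picard rank $\rho$ and for every group.

\par We call $\Psi$ {\it fibral} if $G$ is abelian and $\Psi$ restricts to a geometrically connected \'etale cover of the generic fiber of some Jacobian elliptic fibration on $\cX$. For $|G|=2$ this means that the involution has the form (\ref{normalform}), where we also allow $\deg a=0$. Theorem~\ref{thm:covers} extends the theorem of Clingher and Malmendier to all groups of torsion sections. It lists and counts the fibral K3 covers, and identifies those with a section. The latter form a subgroup, and Theorem~\ref{thm:patterns} determines exactly which subgroups occur in Picard rank $\rho$. For instance, if the singular fibers are $8I_2+8I_1$, there are $2^7$ double covers. The number of them with a section takes precisely the values $2^j$ with
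\[
 \max(1,\rho-15)\le j\le\min(7,\rho-9).
\]

\par Our main result is a converse to the construction. By Theorem~\ref{thm:main}, {\it all symplectic actions of a nontrivial group $G$ in Picard rank $\rho$ are fibral if and only if}
\[
 G\cong\Z/2\ \text{ and }\ \rho\ge17,\qquad\text{or}\qquad G\cong\Z/3\ \text{ and }\ \rho=20 .
\]
{\it They are all given by translations by torsion sections if and only if $G\cong\Z/2$ and $\rho\ge19$.} In particular, (\ref{normalform}) is a normal form for every Nikulin involution on a projective Kummer surface. For a single involution, Theorem~\ref{thm:criterion} gives necessary and sufficient conditions in any Picard rank. For $\rho=16$ the only obstruction is $\det T_\cX\equiv3\pmod 8$. Finally, the surfaces $\cX$ of \cite{CM1} are polarized by $H\oplus N$, where $H$ is the hyperbolic plane and $N$ the Nikulin lattice. Theorem~\ref{thm:HN} shows that all K3 double covers of such surfaces are fibral exactly when $\rho=10$ or $\rho\ge16$.

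\par The proof of Theorem~\ref{thm:covers} uses classical tools: descent by an isogeny \cite[Ch.~X]{Si}, and the description of torsors by Brauer classes. The formula for the transcendental lattice of a torsor is known \cite{Ca,Ke}. The covers with $\deg a=4$ were studied further in \cite{CM2}, in connection with the CHL string; we do not treat the string duality here. Garbagnati \cite{Ga2} classified the specializations of van Geemen--Sarti involutions to Picard rank $11$. Such involutions were constructed on particular families of higher rank in \cite{CD,CG}, among others, and torsion sections supply the model actions in \cite{GS1,GS2}. Describing double covers by subspaces modulo two goes back to Nikulin \cite{Ni3} and Mehran \cite{Me}. We are not aware of earlier versions of Theorem~\ref{thm:patterns} or of the converse theorems.

\par Sections 2 and 3 construct the covers and study their sections. Section 4 reduces the converse to local questions on lattices. These are solved for involutions in Section 5 and for the remaining groups in Section 6.

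\section{Isogenies and torsors}\label{sec:torsors}
Let $K=\mathbb{C}(t)$, with completions $K_v$ for $v\in\PP^1$. Let $\cE$ be an elliptic curve over $K$ with origin $\sigma$, and let $\Gamma\subset\cE(K)$ be a subgroup of order $n$. Put $\hE=\cE/\Gamma$, with quotient map $\hat\varphi\colon\cE\to\hE$ and dual isogeny $\varphi\colon\hE\to\cE$. The Weil pairing identifies $\ker\varphi$ with $G=\Hom(\Gamma,\Q/\Z)$. A class in $K^*/K^{*n}$ is determined by its orders modulo $n$, and their only relation is that they sum to zero. Hence
\[
 H^1(K,G)=\Hom(\Gamma,K^*/K^{*n})=\Big\{\xi=(\xi_v)\in\bigoplus_vG\ :\ \sum_v\xi_v=0\Big\},
\]
where $\tau\mapsto d_\tau$ corresponds to $\xi_v(\tau)=\frac1n\ord_vd_\tau$.

\par For $\tau\in\Gamma$, let $f_\tau$ be the function with divisor $n(\tau)-n(\sigma)$ and leading coefficient one with respect to a fixed local parameter at $\sigma$. Modulo $n$-th powers, $\tau\mapsto f_\tau$ is a homomorphism. Adjoining the $n$-th roots of all $f_\tau/d_\tau$ to $K(\cE)$ defines an \'etale cover
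\[
 \psi_\xi\colon\hC_\xi\to\cE
\]
with group $G$. It is the twist of $\psi_0=\varphi$ by $\xi$. Thus $\hC_\xi$ is a torsor under $\hE$, and its class $\alpha_\xi$ is, up to sign, the image of $\xi$ in the exact sequence
\begin{equation}\label{kummer}
 \cE(K)\longrightarrow H^1(K,G)\longrightarrow H^1(K,\hE)\overset{\varphi}{\longrightarrow}H^1(K,\cE).
\end{equation}
Write $f_\tau(P)$ for the leading coefficient of $f_\tau$ at $P$, which is well defined modulo $n$-th powers. A point $P\in\cE(K_v)$ lifts to $\hC_\xi(K_v)$ if and only if
\begin{equation}\label{lift}
 \tfrac1n\ord_vf_\tau(P)\equiv\xi_v(\tau)\pmod\Z\quad\text{for all }\tau\in\Gamma .
\end{equation}
A point $P\in\cE(K)$ lifts to $\hC_\xi(K)$ if and only if (\ref{lift}) holds for all $v$.

\begin{lemma}\label{lem:allcovers}
Every geometrically connected \'etale cover of $\cE$ that is Galois with abelian group is of the form $\psi_\xi$, for some $\Gamma$ and $\xi$.
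\end{lemma}
\begin{proof}
Let $n$ be the degree. By Kummer theory the cover is given by a subgroup of order $n$ in $K(\cE)^*/K(\cE)^{*n}$. Each $g$ in this subgroup has divisor $nD_g$, and $D_g\sim(\tau)-(\sigma)$ for a unique $\tau\in\cE(K)$. The homomorphism $g\mapsto\tau$ is injective because the cover is geometrically connected. If $\Gamma$ is its image, then $g=f_\tau/d_\tau$ modulo $n$-th powers, for a homomorphism $d\colon\Gamma\to K^*/K^{*n}$.
\end{proof}

\section{Application to elliptic fibrations}\label{sec:fibrations}
We write $\Lambda_\cX=H^2(\cX,\Z)$, and $T_\cX$ for the transcendental lattice. For standard facts on K3 surfaces and elliptic surfaces we refer to \cite{Hu,SS}.

\subsection{The K3 covers}
Suppose that $\cE$ is the generic fiber of a Jacobian elliptic K3 surface $\pi_\cX\colon\cX\to\PP^1$. Let $\pi_\cY\colon\cY\to\PP^1$ and $\pi_\xi\colon\cZ_\xi\to\PP^1$ be the relatively minimal models of $\hE$ and $\hC_\xi$. The maps $\hat\varphi,\varphi,\psi_\xi$ extend to rational maps $\hat\Phi,\Phi,\Psi_\xi$. Since $\Gamma$ acts symplectically, $\cY$ is a K3 surface.

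\par Let $R_v$ be the root lattice spanned by the components of the fiber over $v$ that miss $\sigma$. A class in $\Lambda_\cX$, or a local section at $v$, defines by intersection an element of $R_v^*$; we denote this map by $\pr_v$. It identifies the component group of the N\'eron model with $R_v^*/R_v$. Let $\Gamma_v$ be the image of $\Gamma$ in this group, and put $G_v=\Hom(\Gamma_v,\Q/\Z)\subset G$. Define
\[
 \Sel=\ker\Big(\bigoplus_vG_v\overset{\Sigma}{\longrightarrow}G\Big),\qquad
 \delta_v(x)(\tau)=-\pr_v(x)\cdot\pr_v(\tau)\bmod\Z ,
\]
and $\delta=(\delta_v)\colon\Lambda_\cX\to\bigoplus_vG_v$.

\begin{lemma}\label{lem:local}
A point $P\in\cE(K_v)$ lifts to $\hC_\xi(K_v)$ if and only if $\xi_v=\delta_v(P)$. In particular, $\hC_\xi(K_v)\neq\emptyset$ if and only if $\xi_v\in G_v$.
\end{lemma}
\begin{proof}
On $\cX$ the divisor of $f_\tau$ is $n\tau-n\sigma+D$ with $D$ vertical. Modulo $n$, the order $\ord_vf_\tau(P)$ is the multiplicity in $D$ of the component met by $P$. Taking $P=\sigma$, we see that the part of $D/n$ over $v$ is an integer multiple of the fiber plus an element of $R_v\otimes\Q$. This element is $-\pr_v(\tau)$, because a principal divisor is orthogonal to $R_v$. So the left side of (\ref{lift}) equals $\delta_v(P)(\tau)$. Local sections represent all classes in $R_v^*/R_v$, and the discriminant form is nondegenerate. Hence $\delta_v(P)$ runs through $G_v$.
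\end{proof}

\begin{lemma}\label{lem:image}
The image of $\delta$ is $\Sel$.
\end{lemma}
\begin{proof}
We compare annihilators. A character of $\bigoplus G_v$ is represented by elements $\tau_v\in\Gamma$. It kills $\Sel$ if and only if all $\tau_v$ can be chosen equal. By unimodularity, it kills $\delta(\Lambda_\cX)$ if and only if $\sum_v\pr_v(\tau_v)\in\Lambda_\cX$.

\par Put $R=\bigoplus R_v$. The map $\sum\pr_v$ identifies the group of torsion sections with $(\Lambda_\cX\cap R_\Q)/R$. So the last condition says that some torsion section $P$ meets, for every $v$, the same component as $\tau_v$. In that case $\hat\varphi(P)=\hat\varphi(P-\tau_v)$ meets the identity component for every $v$. A torsion section with this property is zero, so $P\in\Gamma$. Thus the two annihilators agree.
\end{proof}

Recall that $\Br(\cY)=\Hom(T_\cY,\Q/\Z)$ is the subgroup of everywhere locally trivial classes in $\Br(\hE)=H^1(K,\hE)$, and likewise for $\cX$ \cite[Chs.~11, 18]{Hu}. The next theorem generalizes \cite[Thm.~3.4]{CM1}.

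\begin{theorem}\label{thm:covers}
Let $\cX$ be a Jacobian elliptic K3 surface of Picard rank $\rho$, and let $\Gamma$ be a group of torsion sections of order $n$.
\begin{enumerate}
\item $\cZ_\xi$ is a K3 surface if and only if $\xi\in\Sel$. There are $\frac1n\prod_v|\Gamma_v|$ such classes, and for each of them $\pi_\xi$ has the same singular fibers as $\pi_\cY$.
\item The fibration $\pi_\xi$ has a section if and only if $\xi$ lies in $\Sel_0=\delta(\NS(\cX))$. Moreover,
\[
 \Sel/\Sel_0\cong\Hom(T_\cY/\hat\Phi_*T_\cX,\Q/\Z),\qquad
 [\Sel:\Sel_0]^2=n^{22-\rho}\,\frac{\det T_\cX}{\det T_\cY}.
\]
\item For $\xi\in\Sel$, the lattice $T_{\cZ_\xi}$ is Hodge isometric to the kernel of $\alpha_\xi\colon T_\cY\to\Q/\Z$. The surfaces $\cZ_\xi$ and $\cY$ are isomorphic if and only if $\xi\in\Sel_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The surface $\cZ_\xi$ has the same holomorphic Euler characteristic as $\cY$. By the canonical bundle formula, it is a K3 surface if and only if it has no multiple fiber. This means that $\hC_\xi(K_v)\ne\emptyset$ for all $v$, that is, $\xi\in\Sel$ by Lemma~\ref{lem:local}. Then $\hC_\xi\cong\hE$ over every $K_v$, so the fibers agree. The map $\Gamma\to\bigoplus\Gamma_v$ is injective. Its dual $\bigoplus G_v\to G$ is therefore surjective, which gives the count.

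\par (2) By Lemma~\ref{lem:local}, $\hC_\xi(K)\neq\emptyset$ if and only if $\xi=\delta(P)$ for a section $P$. Every class in $\NS(\cX)$ is congruent to a section modulo $\sigma$ and fiber components, and $\delta$ kills these. This proves the first claim.

\par By (\ref{kummer}), $\Sel/\Sel_0$ is the kernel of the map $\Br(\cY)\to\Br(\cX)$ induced by $\varphi$. Pullback by $\hat\varphi$ acts on $\Pic^0$ as $\varphi$. So this map is $\hat\Phi^*$, the transpose of $\hat\Phi_*\colon T_\cX\to T_\cY$. This gives the isomorphism. The index formula follows because $\hat\Phi_*$ multiplies the form on $T_\cX$ by $n$.

\par (3) By Tsen's theorem and the Hochschild--Serre spectral sequence,
\[
 \Br(\hC_\xi)=H^1\big(K,\Pic(\hC_{\xi,\bar K})\big)=H^1(K,\hE)/\langle\alpha_\xi\rangle .
\]
Pullback by $\psi_\xi$ acts on $\Pic^0$ as $\hat\varphi$, for every $\xi$. Hence the kernel of $\Psi_\xi^*$ on $\Br(\cX)$ is $(\Phi^*)^{-1}\langle\alpha_\xi\rangle$. Taking annihilators in $T_\cX$ gives $\Psi_{\xi*}T_{\cZ_\xi}=\Phi_*(\ker\alpha_\xi)$. Both pushforwards respect Hodge structures and multiply the form by $n$, so $T_{\cZ_\xi}\cong\ker\alpha_\xi$. If $\alpha_\xi$ has order $m$, then $\det T_{\cZ_\xi}=m^2\det T_\cY$. Thus $\cZ_\xi\cong\cY$ forces $m=1$. The converse is clear.
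\end{proof}

\subsection{Covers with a section}
Fix a pair $(\cX_0,\Gamma)$ as above. Let $M\subset\Lambda=\Lambda_{\cX_0}$ be the primitive closure of the lattice spanned by $\sigma$ and all fiber components, and put $\rho_0=\rk M$. Let $\mathcal{D}$ be a small neighborhood of the period of $\cX_0$ in the period domain of $M^\perp$.

\par The elliptic pencil, the fiber components and the torsion sections deform over $\mathcal{D}$, since their classes stay algebraic. No new fiber components appear. Indeed, a new one would give a new $(-2)$-class orthogonal to $\sigma$, to the fiber and to the period, and the walls defined by such classes are locally finite. So $\Gamma$, $\Sel$ and $\delta\colon\Lambda\to\Sel$ are constant over $\mathcal{D}$, and only $\Sel_0$ varies.

\begin{lemma}\label{lem:approx}
Let $P$ be a free abelian group of rank $m$, and let $P\to Q$ be a surjection onto a finite group killed by $n$. Let $0\le r\le m$, and let $Q'\subset Q$ be a subgroup generated by $r$ elements such that $Q/Q'$ is generated by $m-r$ elements. Then the primitive sublattices of rank $r$ with image $Q'$ are dense in the Grassmannian of $r$-planes in $P\otimes\mathbb{R}$.
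\end{lemma}
\begin{proof}
For each prime $p\mid n$, there is a surjection $\Z_p^m\to Q\otimes\Z_p$ under which the first $r$ basis vectors generate $Q'\otimes\Z_p$. Any two surjections $\Z_p^m\to Q\otimes\Z_p$ differ by an automorphism of $\Z_p^m$. By the Chinese remainder theorem, we find $e_1,\dots,e_r\in P$ that are independent modulo every $p\mid n$ and whose images generate $Q'$.

\par Let $u_1,\dots,u_r\in P$ be linearly independent. The span of the vectors $e_i+knu_i$ has index prime to $n$ in its primitive closure. So the closure has image $Q'$. As $k\to\infty$, it converges to the plane spanned by the $u_i$.
\end{proof}

\begin{theorem}\label{thm:patterns}
Let $\Xi\subset\Sel$ be a subgroup and $\rho_0\le\rho\le20$. The family $\mathcal{D}$ contains a surface of Picard rank $\rho$ with $\Sel_0=\Xi$ if and only if the following hold:
\begin{enumerate}
\item $\Xi$ contains $\delta(M)$, and $\Xi/\delta(M)$ is generated by $\rho-\rho_0$ elements;
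\item $\Sel/\Xi$ is generated by $22-\rho$ elements.
\end{enumerate}
In that case such surfaces are dense in $\mathcal{D}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:image} and Theorem~\ref{thm:covers}, the groups $\Sel_0/\delta(M)$ and $\Sel/\Sel_0$ are quotients of $\NS(\cX)/M$ and $\Lambda/\NS(\cX)$. So the conditions are necessary.

\par Conversely, put $r=\rho-\rho_0$ and $P=\Lambda/M$, and identify $P\otimes\mathbb{R}$ with $M^\perp\otimes\mathbb{R}$. Given $\omega\in\mathcal{D}$, choose an $r$-plane orthogonal to $\omega$ in this space; it is negative definite. Apply Lemma~\ref{lem:approx} to $P\to\Sel/\delta(M)$. We obtain a primitive sublattice $P'$ with image $\Xi/\delta(M)$, arbitrarily close to the chosen plane. There are then periods orthogonal to $P'$ close to $\omega$. A very general one has $\NS(\cX)/M=P'$, so it has Picard rank $\rho$ and $\Sel_0=\Xi$.
\end{proof}

\subsection{The case of order two}\label{ssec:two}
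Let $\Gamma=\{\sigma,\tau\}$, and let $y^2=x(x^2+bx+B)$ be a minimal Weierstrass model with $\tau=(0,0)$. Then $f_\tau=x$, and $\Gamma_v\neq0$ exactly when $B(v)=0$. Hence $\Sel$ is the group of even subsets of the zero set of $B$.

\par Given such a subset, let $a$ be the product of the corresponding linear forms, and put $c=B/a$. The cover is given by $x=aU^2$, $y=aUV$, which yields (\ref{normalform}). The substitution $(U,V)\mapsto(1/U,V/U^2)$ exchanges $a$ and $c$, so we may assume $\deg a\in\{0,2,4\}$.

\begin{corollary}\label{cor:generic}
Consider the surfaces $\cX$ with a two-torsion section and singular fibers $8I_2+8I_1$. A group of even subsets of the eight zeros of $B$ occurs as $\Sel_0$ in Picard rank $\rho$, $10\le\rho\le20$, if and only if it contains the full set and has order $2^j$ with $\rho-15\le j\le\rho-9$.
\end{corollary}
\begin{proof}
Here $\rho_0=10$, the group $\Sel$ has order $2^7$, and $\delta(M)$ is generated by the full set $\delta(\tau)$. The conditions of Theorem~\ref{thm:patterns} read $j-1\le\rho-10$ and $7-j\le22-\rho$.
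\end{proof}

Thus for $\rho\le15$ some cover has no section, while for $\rho\ge17$ some cover with $a$ and $c$ both nonconstant has one. In Picard rank $16$ both extremes occur.

\section{Application to symplectic actions}\label{sec:actions}
We now start from a symplectic action of a finite abelian group $G$ of order $n$ on a projective K3 surface $\cZ$, with quotient map $\Psi\colon\cZ\dashrightarrow\cX$. By Lemma~\ref{lem:allcovers}, the action is fibral if and only if $\Psi$ is one of the covers $\Psi_\xi$ of Theorem~\ref{thm:covers}, for some Jacobian fibration on $\cX$. We call the action {\it Jacobian} if $\pi_\xi$ can be chosen to have a section. Equivalently, $G$ acts by translations by torsion sections of an elliptic fibration on $\cZ$.

\subsection{The lattices}
Let $R_G\subset\Lambda_\cX$ be spanned by the exceptional curves over $\cZ/G$, and let $M_G$ be its primitive closure. Put
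\[
 L=M_G^\perp,\qquad T=T_\cX\subset L,\qquad S=L\cap\NS(\cX),\qquad t=\rk T=22-\rho .
\]
The lattice $L$ has signature $(3,\rk L-3)$, and $S$ is the orthogonal complement of $T$ in $L$. There are adjoint maps $\Psi^*\colon L\to\Lambda_\cZ$ and $\Psi_*\colon\Lambda_\cZ\to L$ with $\Psi_*\Psi^*=n$ and $\Psi^*\Psi_*=\sum_{g\in G}g^*$.

\par A group with a fibral action embeds in $(\Q/\Z)^2$. By \cite{Ni1,Xi}, twelve nontrivial symplectic groups have this property. For each of them $M_G/R_G\cong G$. One has $\rk L=4$ for $\Z/7$, $\Z/8$, $\Z/2\times\Z/6$ and $(\Z/4)^2$. The other eight groups are as follows:
\begin{equation}\label{table}
\begin{array}{c|c|c||c|c|c}
G&R_G&\rk L&G&R_G&\rk L\\ \hline
\Z/2&8A_1&14&\Z/6&2A_5+2A_2+2A_1&6\\
\Z/3&6A_2&10&(\Z/2)^2&12A_1&10\\
\Z/4&4A_3+2A_1&8&\Z/2\times\Z/4&4A_3+4A_1&6\\
\Z/5&4A_4&6&(\Z/3)^2&8A_2&6
\end{array}
\end{equation}

\begin{lemma}\label{lem:lattices}
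If $G$ is cyclic of order $2$, $3$ or $4$, then $\Psi_*\Lambda_\cZ=L$ and $\Psi_*\NS(\cZ)=S$. The lattice $L$ is isometric, respectively, to
\[
 H(2)^{\oplus3}\oplus E_8(-1),\qquad H^{\oplus2}\oplus H(3)\oplus A_2(-1)^{\oplus2},\qquad H^{\oplus2}\oplus H(4)\oplus\langle-2\rangle^{\oplus2}.
\]
For $n=2$ one also has $\Psi_*T_\cZ=T\cap2L^*$.
\end{lemma}
\begin{proof}
By \cite{Mo,GS1,GS2,Ha}, the invariant lattice $I=\Lambda_\cZ^G$ is, respectively,
\[
 H^{\oplus3}\oplus E_8(-2),\qquad H\oplus H(3)^{\oplus2}\oplus A_2(-1)^{\oplus2},\qquad H\oplus H(4)^{\oplus2}\oplus\langle-2\rangle^{\oplus2}.
\]
The map $\Psi^*\Psi_*$ is $n$ times the orthogonal projection $\Lambda_\cZ\to I^*$, which is surjective. Hence $\Psi_*\Lambda_\cZ\cong I^*(n)$, and this is the lattice in the statement. Its determinant has absolute value $|\det R_G|/n^2=|\det L|$, so $\Psi_*\Lambda_\cZ=L$. A class whose pushforward is algebraic is itself algebraic, so $\Psi_*\NS(\cZ)=S$. Under $L\cong I^*(n)$, the sublattice $\Psi_*I$ is $nL^*$. This gives the last claim.
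\end{proof}

\subsection{A numerical criterion}
For a class $F\in S$ consider the conditions
\[
 \text{(A)}\ \ F\cdot\Psi_*\Lambda_\cZ=\Z,\qquad
 \text{(B)}\ \ F\cdot\NS(\cX)=\Z,\qquad
 \text{(J)}\ \ F\cdot\Psi_*\NS(\cZ)=\Z .
\]
Condition (A) says that $\Psi^*F$ is primitive, and (J) implies both (A) and (B). Since $\Lambda_\cX/T=\NS(\cX)^*$ and $L$ is primitive, (B) holds if and only if $F\notin T+\ell L$ for every prime $\ell$.

\begin{proposition}\label{prop:class}
The action is fibral if and only if some isotropic $F\in S$ satisfies {\rm(A)} and {\rm(B)}. It is Jacobian if and only if some isotropic $F\in S$ satisfies {\rm(J)}.
\end{proposition}
\begin{proof}
Suppose $\Psi=\Psi_\xi$. Then $\pi_\xi$ descends to $\cZ/G$, so the fiber class $F$ of $\pi_\cX$ lies in $S$. Its pullback is the fiber class of $\pi_\xi$, which gives (A). A section of $\pi_\cX$ gives (B), and a section of $\pi_\xi$ gives (J).

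\par For the converse, we first make $\Psi^*F$ nef. Let $\eta\in S$ be the pullback of an ample class on $\cZ/G$, and choose the sign of $F$ so that $F\cdot\eta>0$. Suppose $\Psi^*F\cdot C<0$ for a smooth rational curve $C$, and let $\bar C$ be the sum of the curves in its orbit. Then $\Psi^*F\cdot\bar C<0$, so $\bar C^2<0$ by the Hodge index theorem, and hence $C\cdot\bar C<0$. Thus the orbit is a disjoint union of chains of $m$ curves, with $m\in\{1,2\}$. The sums over these chains are orthogonal $(-2)$-classes. The product $s$ of their reflections is a Hodge isometry of $\Lambda_\cZ$, and
\[
 s(y)=y+m\,(y\cdot C)\,\bar C\qquad\text{for }y\in\Lambda_\cZ^G .
\]

\par We claim that $s$ preserves $\Psi^*L$. Let $g$ be the order of the stabilizer of $C$. Let $D\subset\cZ/G$ be the image of $C$, and $\tilde D\subset\cX$ its strict transform. For $x\in L$ we have $\Psi^*x\cdot C=g\,(x\cdot\tilde D)$, so
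\[
 s(\Psi^*x)=\Psi^*x+(x\cdot\tilde D)\,mg\,\bar C .
\]
The stabilizer $G_z$ of a point $z\in C$ permutes the curves of the orbit through $z$, of which there are at most $m$. So $|G_z|$ divides $mg$. The local class group of $\cZ/G$ at the image of $z$ is killed by $|G_z|$. Hence $mgD$ is Cartier, and $mg\,\bar C\in\Psi^*S$. This proves the claim.

\par Therefore $s$ induces an isometry of $L$ that fixes $T$ and preserves each of (A), (B), (J). It lowers the positive integer $F\cdot\eta$. After finitely many steps $\Psi^*F$ is nef, and then so is $F$.

\par By (B), $|F|$ is now an elliptic pencil with a section. Its general member avoids the exceptional curves. The preimage of this member is an \'etale $G$-cover and belongs to $|\Psi^*F|$. By (A), the latter is an elliptic pencil, so the cover is connected. Thus the action is fibral. If (J) holds, then $|\Psi^*F|$ has a section.
\end{proof}

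A subscript $\ell$ on a lattice denotes the tensor product with $\Z_\ell$. Conditions (A), (B) and (J) make sense for $F\in S_\ell$, and they depend only on $F$ modulo $\ell$. We call an isotropic $F\in S_\ell$ {\it good} if it satisfies (A) and (B).

\begin{corollary}\label{cor:hasse}
Assume that $\rk S\ge3$ or $n=2$. The action is fibral if and only if every $S_\ell$ contains a good vector. It is Jacobian if and only if every $S_\ell$ contains an isotropic vector satisfying {\rm(J)}.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. If $\ell\nmid n\det S$, every primitive vector of $S_\ell$ satisfies (J), because $nS\subset\Psi_*\NS(\cZ)$. So only finitely many primes matter.

\par Let $\rk S\ge3$. The smooth quadric $x^2=0$ in $\PP(S\otimes\Q)$ has points over $\mathbb{R}$ and over every $\Q_\ell$. By the Hasse--Minkowski theorem it has a rational point. It is therefore rational and satisfies weak approximation, which provides $F$.

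\par Let $n=2$ and $\rk S\le2$. For odd $\ell$, the lattice $S_\ell$ is an orthogonal summand of $\NS(\cX)_\ell$, so a good vector forces $S_\ell\cong H_\ell$. Then $-\det S$ is a square in $\Z_\ell^*$ for all odd $\ell$, and hence a power of four. Both isotropic lines are thus rational. We take a generator of the one that works at $\ell=2$.
\end{proof}

\subsection{Obstructions}
To show that our bounds are sharp, we need actions with prescribed $T$. The following argument is standard; compare \cite{Xi,Ga1}.

\begin{lemma}\label{lem:exist}
Fix the lattices $R_G\subset M_G\subset\Lambda$ and $L$ of one action of $G$. Every primitive sublattice $T\subset L$ of signature $(2,t-2)$ equals $T_\cX$ for some action of $G$ with these lattices.
\end{lemma}
\begin{proof}
The surjectivity of the period map gives a marked projective K3 surface $\cX$ with $T_\cX=T$. Choose $\eta\in S$ with $\eta^2>0$, so general that all roots of $\NS(\cX)$ orthogonal to $\eta$ lie in $M_G$. As one sees on the original surface, the roots of $M_G$ are those of $R_G$. After changing the marking by reflections and a sign, $\eta$ is nef and contracts a configuration of curves spanning $R_G$.

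\par The complement of this configuration has first homology $\Hom(M_G/R_G,\Q/\Z)\cong G$. The local fundamental groups are cyclic, and their maps to this group are determined by $R_G\subset M_G$. They are therefore injective, as for the original action. The associated $G$-cover of the contracted surface is smooth, with trivial canonical bundle and Euler number $24$. It is the required K3 surface.
\end{proof}

Call a subspace $W\subset L\otimes\Q_\ell$ {\it obstructing} if every isotropic $F\in L_\ell\cap W^\perp$ with $F\cdot L_\ell=\Z_\ell$ lies in $(W\cap L_\ell)+\ell L_\ell$. If $T\otimes\Q_\ell$ is obstructing, then $S_\ell$ has no good vector, and the action is not fibral.

\begin{lemma}\label{lem:obstruct}
The obstructing subspaces form an open set in each Grassmannian. If there is one of dimension $d$, then $G$ has a non-fibral action in Picard rank $22-t$ for every $t$ with $\max(d,2)\le t<\rk L$.
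\end{lemma}
\begin{proof}
The group $(W\cap L_\ell)+\ell L_\ell$ is locally constant in $W$. The isotropic vectors outside it with $F\cdot L_\ell=\Z_\ell$ form a compact set. That $W^\perp$ misses this set is an open condition.

\par A subspace containing an obstructing one is obstructing, so there is one of dimension $t$. Weak approximation on the Grassmannian gives a primitive $T\subset L$ of signature $(2,t-2)$ with $T\otimes\Q_\ell$ obstructing. Now apply Lemma~\ref{lem:exist}.
\end{proof}

\section{Nikulin involutions in Picard ranks $9$ to $20$}\label{sec:involutions}
\subsection{Reduction modulo a prime}
An even lattice carries the quadratic form $x^2/2$, which we reduce modulo primes. For a quadratic space $W$, let $h(W)$ be the largest number of mutually orthogonal hyperbolic planes in $W$. By Hensel's lemma, a hyperbolic plane modulo $\ell$ lifts to a summand $H_\ell$. A space is {\it split} if it is an orthogonal sum of hyperbolic planes.

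\begin{lemma}\label{lem:witt}
If $W$ is a subspace of a split space of dimension $2m$, then $h(W^\perp)=m-\dim W+h(W)$. In particular, $h(W)>0$ if $\dim W>m$.
\end{lemma}
\begin{proof}
Splitting off hyperbolic planes from $W$ and $W^\perp$, we may assume $h(W)=h(W^\perp)=0$. The isotropic vectors of $W$ are then orthogonal to $W$, so they form a subspace $W_0$. The anisotropic space $W/W_0$ meets a maximal totally isotropic subspace of the split space $W_0^\perp/W_0$ trivially. Hence $\dim W\le m$. Likewise $\dim W^\perp\le m$, so $\dim W=m$.
\end{proof}

Let $G$ have order $p\in\{2,3\}$. By Lemma~\ref{lem:lattices}, condition (A) at $p$ means $F\notin pL_p^*$, and condition (J) at $\ell$ means $F\cdot S_\ell=\Z_\ell$. So an isotropic vector satisfying (J) exists in $S_\ell$ if and only if $S_\ell$ contains $H_\ell$. Consider the nondegenerate quadratic spaces
\[
 V_0=L/pL^*\ \text{ with form }\ x^2/2,\qquad V_1=pL^*/pL\ \text{ with form }\ x^2/2p .
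\]
Let $S_0\subset V_0$ and $S_1\subset V_1$ be the images of $S$ and $S\cap pL^*$, and define $T_0,T_1$ in the same way. Put $w=\dim T_0$. We have $S_i\subset T_i^\perp$, and primitivity gives $\dim S_0+\dim S_1=\rk S$ and $\dim T_0+\dim T_1=t$. Hence $S_i=T_i^\perp$, and
\begin{equation}\label{codim}
 \operatorname{codim}S_0=w,\qquad\operatorname{codim}S_1=t-w .
\end{equation}

\begin{lemma}\label{lem:good}
The lattice $S_p$ contains $H_p$ if and only if $h(S_0)>0$. If $h(S_1)>0$ and $S_0$ contains a nonzero isotropic vector, then $S_p$ contains a good vector.
\end{lemma}
\begin{proof}
The first claim follows from Hensel's lemma. For the second, lift a hyperbolic plane of $S_1$ to isotropic vectors $e,f\in S_p\cap pL_p^*$ with $e\cdot f=p$. They span an orthogonal summand of $L_p$. We may therefore lift the given vector of $S_0$ to some $x\in S_p$ orthogonal to $e$ and $f$, and then $x^2\in2p\Z_p$. The vector
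\[
 F=x+e-\frac{x^2}{2p}\,f
\]
is isotropic and does not lie in $pL_p^*$. Moreover $F\cdot f=p$, whereas $f\cdot(T_p+pL_p)\subset p^2\Z_p$. So $F$ is good.
\end{proof}

\subsection{The criterion and the sharp bounds}
Let $p=2$. Then $V_0$ and $V_1$ are split of dimensions $8$ and $6$, and $2^w=[T_\cX:\Psi_*T_\cZ]$ by Lemma~\ref{lem:lattices}. Put $h_\ell=h(T/\ell T)$, the largest number of copies of $H_\ell$ that split off $T_\ell$.

\begin{theorem}\label{thm:criterion}
Let $\imath_\cZ$ be a Nikulin involution on a projective K3 surface of Picard rank $\rho$.
\begin{enumerate}
\item It is a van Geemen--Sarti involution if and only if $h_\ell\ge16-\rho$ for all odd primes $\ell$, and $h_2\ge w-3$.
\item It is fibral if and only if $h_\ell\ge16-\rho$ for all odd primes $\ell$, and there is a class $x\in S$ with $x^2\equiv0\pmod8$, $\Psi^*x\notin2\NS(\cZ)$ and $x\cdot\NS(\cX)\not\subset2\Z$.
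\end{enumerate}
\end{theorem}
\begin{proof}
We apply Corollary~\ref{cor:hasse}. For odd $\ell$, a good vector exists if and only if $S_\ell\supset H_\ell$. The space $L/\ell L$ is split of dimension $14$, so Lemma~\ref{lem:witt} gives $h(S/\ell S)=7-t+h_\ell$. This is positive exactly when $h_\ell\ge16-\rho$.

\par At $\ell=2$ we have $h(S_0)=4-w+h(T_0)=4-w+h_2$, which proves (1). In (2), an approximation of a good vector provides $x$. Conversely, let $x$ be given, and choose $D\in\NS(\cX)$ with $x\cdot D$ odd. Let $y$ be twice the orthogonal projection of $D$ to $S\otimes\Q$. Then $y\in S\cap2L^*$, so $y^2\equiv0$ and $x\cdot y\equiv2\pmod4$. By Hensel's lemma, the polynomial
\[
 \tfrac18(x+2\lambda y)^2=\tfrac18x^2+\tfrac12(x\cdot y)\lambda+\tfrac12y^2\lambda^2
\]
has a root $\lambda\in\Z_2$. The vector $x+2\lambda y$ is good.
\end{proof}

\begin{theorem}\label{thm:involutions}
Let $\imath_\cZ$ be a Nikulin involution on a projective K3 surface of Picard rank $\rho$.
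\begin{enumerate}
\item If $\rho\ge19$, then $\imath_\cZ$ is a van Geemen--Sarti involution.
\item If $\rho\ge17$, then $(\cZ,\imath_\cZ)$ has a model {\rm(\ref{normalform})} with $\deg a\in\{0,2,4\}$.
\item If $\rho=16$, it has such a model if and only if $\det T_\cX\not\equiv3\pmod8$.
\end{enumerate}
The conclusion of {\rm(1)} fails for some involution in each rank $9\le\rho\le18$, and that of {\rm(2)} in each rank $9\le\rho\le16$.
\end{theorem}
\begin{proof}
By Section~\ref{ssec:two}, having a model (\ref{normalform}) is the same as being fibral. For $\rho\ge16$ the conditions at odd primes hold, and $w\le t\le6$. If $w\le3$, Theorem~\ref{thm:criterion}(1) applies. This proves (1).

\par If $w\ge4$, then $\dim S_1\ge4$ by (\ref{codim}), so $h(S_1)>0$. By Lemma~\ref{lem:good}, a good vector exists if $S_0$ is not anisotropic. Conversely, a good vector has a nonzero isotropic image in $S_0$. A quadratic space of dimension at least three over a finite field is isotropic. So the involution fails to be fibral exactly when $w=t=6$ and $S_0$ is an anisotropic plane. This proves (2).

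\par The exceptional case occurs exactly when $T/2T$ is nondegenerate and not split. An even unimodular $\Z_2$-lattice of rank six is $H^{\oplus3}$ or $H^{\oplus2}\oplus A_2$, with determinant $-1$ or $3$ modulo $8$. This proves (3).

\par For sharpness, write $E_8(-1)\otimes\Z_2$ as the orthogonal sum of the completions of $E_6(-1)$ and $A_2(-1)$. Let $W$ be spanned by $E_6(-1)$. An isotropic vector of $A_2(-1)\oplus H(2)^{\oplus3}$ over $\Z_2$ has its first component divisible by two, so it lies in $2L_2^*$. Thus $W$ is obstructing, and Lemma~\ref{lem:obstruct} gives non-fibral involutions for $6\le t\le13$.

\par For $4\le t\le13$, weak approximation gives a primitive $T$ of signature $(2,t-2)$ such that $T_0$ contains a maximal totally isotropic subspace of $V_0$. Then $h(S_0)=0$. The involution provided by Lemma~\ref{lem:exist} is not of van Geemen--Sarti type.
\end{proof}

\begin{remark}
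In the Kummer example of \cite[\S5.1]{CM1}, one has $\rho=17$, $T_\cX\cong H(2)^{\oplus2}\oplus\langle-4\rangle$ and $T_\cZ\cong H(2)^{\oplus2}\oplus\langle-8\rangle$. Comparing determinants gives $w=3$. So $\imath_\cZ$ is a van Geemen--Sarti involution for some elliptic fibration, although the fibration constructed there has no section.
\end{remark}

\subsection{Surfaces polarized by $H\oplus N$}
We return to the surfaces $\cX$ of \cite{CM1}, for which $H\oplus N$ embeds primitively in $\NS(\cX)$. An even indefinite lattice is determined by its signature and discriminant form if its rank exceeds the length of its discriminant group by at least two \cite[Cor.~1.13.3]{Ni2}. The lattices $N$, $H(2)^{\oplus3}$ and $H(2)\oplus D_4(-1)^{\oplus2}$ have the same discriminant form, which is its own negative. Hence
\begin{equation}\label{isometries}
 L\cong H^{\oplus3}\oplus N\cong H^{\oplus2}\oplus H(2)\oplus D_4(-1)^{\oplus2}.
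\end{equation}

\begin{theorem}\label{thm:HN}
Let $\cX$ be an $H\oplus N$-polarized K3 surface of Picard rank $\rho$. If $\rho=10$ or $\rho\ge16$, then every rational double cover of $\cX$ by a K3 surface is fibral. For each $11\le\rho\le15$ this fails for some $\cX$.
\end{theorem}
\begin{proof}
The covering involution fixes the pullback of the two-form, so it is a Nikulin involution. For $\rho\ge17$ we apply Theorem~\ref{thm:involutions}.

\par Let $\rho=16$, and suppose that $\det T$ is odd. The polarization embeds $T$ in $H^{\oplus2}\oplus N$. By (\ref{isometries}), $T/2T$ is then isometric to the complement of a hyperbolic plane in $V_0$, so it is split. Thus $\det T\equiv-1\pmod8$, and Theorem~\ref{thm:involutions} applies again.

\par Let $\rho=10$. Then $\cX$ has an elliptic fibration with fiber class $F$, exactly two sections $\sigma,\tau$, and eight reducible fibers with two components each \cite{vGS}. Fiberwise inversion acts trivially on $\NS(\cX)$, so it preserves every smooth rational curve. Its fixed locus is the disjoint union of $\sigma$, $\tau$ and an irreducible bisection $D$ of genus three. Each component of a reducible fiber meets $\sigma+\tau$ once and $D$ once. Comparing intersection numbers gives $D\equiv\sigma+\tau+2F$. A smooth rational curve $C\ne\sigma,\tau$ meets the fixed locus transversally in two points. Hence $C\cdot(\sigma+\tau+F)=1$, and $C$ is a fiber component.

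\par An even eight has even degree on $F$. If it contained one section, it would contain both, and then no fiber component, which is impossible. So it consists of one component from each reducible fiber. The cover is therefore \'etale on the generic fiber. It is not pulled back from the base, since its branch locus contains no full fiber. Thus it is fibral.

\par For the counterexamples, use the last lattice in (\ref{isometries}). Let $e,f$ be the standard basis of $H(2)$, and put
\[
 T_\pm=\{(x,\pm x):x\in H\}\oplus\Z(e\pm f)\subset H^{\oplus2}\oplus H(2).
\]
Then $T_+\cong H(2)\oplus\langle4\rangle$. Its complement in $H^{\oplus2}\oplus H(2)$ is $T_-$, and $T_-\subset T_++2L$. The space $D_4(-1)^{\oplus2}\otimes\Q_2$ is split. For $4\le j\le8$ it therefore has a subspace $W$ of dimension $j$ containing its own orthogonal complement, and $(T_+\otimes\Q_2)\oplus W$ is obstructing. By openness, we may replace $W$ by the span of a primitive sublattice $W'\subset D_4(-1)^{\oplus2}$.

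\par Apply Lemma~\ref{lem:exist} to $T=T_+\oplus W'$. We obtain a non-fibral cover of a surface $\cX$ of Picard rank $19-j$. The lattice $\NS(\cX)$ primitively contains the complement of $T_+\oplus D_4(-1)^{\oplus2}$ in $\Lambda_\cX$. This complement has the signature and discriminant form of $H\oplus N\oplus\langle-4\rangle$, so it is isometric to that lattice. Hence $\cX$ is $H\oplus N$-polarized.
\end{proof}

\section{Groups of higher order}\label{sec:groups}
It remains to treat the groups of order greater than two. One more positive case occurs.

\begin{proposition}\label{prop:three}
Every symplectic action of $\Z/3$ in Picard rank $20$ is fibral, but some are not Jacobian.
\end{proposition}
\begin{proof}
Here $t=2$ and $\rk S=8$, so Corollary~\ref{cor:hasse} applies. For $\ell\ne3$, the space $L/\ell L$ is nondegenerate of dimension ten and contains a split space of dimension eight. The subspace $S/\ell S$ meets the latter in dimension at least six. So $S_\ell\supset H_\ell$ by Lemma~\ref{lem:witt}.

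\par At $\ell=3$, Lemma~\ref{lem:lattices} shows that $V_0$ is the sum of two hyperbolic planes and an anisotropic plane, and that $h(V_1)>0$. If $w\le1$, then $S_0$ meets the split part of $V_0$ in dimension at least three, so $h(S_0)>0$. If $w=2$, then $S_1=V_1$ and $\dim S_0=4$. In both cases Lemma~\ref{lem:good} gives a good vector.

\par Finally, choose a positive definite $T$ such that $T_0$ is a totally isotropic plane. Then $h(S_0)=0$, and Lemma~\ref{lem:exist} gives an action that is not Jacobian.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a nontrivial finite group that acts symplectically on some projective K3 surface of Picard rank $\rho$.
\begin{enumerate}
\item All symplectic actions of $G$ in Picard rank $\rho$ are fibral if and only if $G\cong\Z/2$ and $\rho\ge17$, or $G\cong\Z/3$ and $\rho=20$.
\item They are all Jacobian if and only if $G\cong\Z/2$ and $\rho\ge19$.
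\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $G$ is one of the twelve groups of Section~\ref{sec:actions}. Theorem~\ref{thm:involutions} settles $\Z/2$, and Proposition~\ref{prop:three} settles $\Z/3$ for $\rho=20$. By Lemma~\ref{lem:obstruct}, it suffices to find an obstructing subspace of dimension three for $\Z/3$, and one of dimension at most two for each of the other ten groups.

\par A maximal totally isotropic subspace $W\subset L\otimes\Q_\ell$ is obstructing, since all isotropic vectors of $W^\perp$ lie in $W$. This settles the four groups with $\rk L=4$. It also settles $\Z/3$: the lattice $A_2(-1)^{\oplus2}$ is anisotropic over $\Q_3$, so $\dim W=3$ for $\ell=3$.

\par Next, write $L_\ell=L'\oplus L''$, with $L'$ unimodular and the bilinear form on $L''$ divisible by $\ell$. The rank of $L''$ is the $\ell$-length of $M_G^*/M_G$. Since $M_G/R_G\cong G$, this is at least the $\ell$-length of $R_G^*/R_G$ minus twice that of $G$. Table (\ref{table}) now gives $\rk L'\le2$ for $(\Z/2)^2$ and $\Z/2\times\Z/4$ at $\ell=2$, and for $(\Z/3)^2$ at $\ell=3$. Whenever $\rk L'\le2$, the span of $L'$ is obstructing, since no $F\in L''$ has $F\cdot L_\ell=\Z_\ell$.

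\par For $\Z/5$ at $\ell=5$ and for $\Z/6$ at $\ell=3$, the table gives $\rk L'\le4$. If $\rk L'\ge3$, then $L'$ has an orthogonal summand $P$ of rank two that is anisotropic modulo $\ell$. An isotropic vector of $P\oplus L''$ lies in $\ell P\oplus L''$. Hence the complement of $P$ in $L'$ spans an obstructing subspace of dimension at most two.

\par For $\Z/4$, Lemma~\ref{lem:lattices} presents $L$ as the lattice of tuples $x=(a_1,b_1,a_2,b_2,d_1,d_2,y)$, with integers $a_i,b_i,d_i$ such that $d_1+d_2$ is even, and with $y\in H(4)$. The form is
\[
 x^2=2a_1b_1+2a_2b_2-d_1^2-d_2^2+y^2 .
\]
Let $W\subset L\otimes\Q_2$ be the plane whose orthogonal complement is given by $d_i=a_i+b_i$ for $i=1,2$. On $L_2\cap W^\perp$ we have
\[
 x^2\equiv-(a_1^2+b_1^2+a_2^2+b_2^2)\pmod8 .
\]
A sum of four squares is divisible by eight only if all four are even. So every isotropic $x\in L_2\cap W^\perp$ satisfies $x\cdot L_2\subset2\Z_2$, and $W$ is obstructing.
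\end{proof}

\end{document}
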